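# The Erdős–Turán secondary term is attained by generalized Golomb rulers and difference triangle sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S_g(n)$ be the largest size of a subset of $\{0,\dots,n-1\}$ in which every nonzero difference occurs at most $g$ times. We prove that
$$S_g(n)=\sqrt{gn}+\Big(\tfrac{2\sqrt2}{3}+o(1)\Big)(gn)^{1/4}$$
whenever $n^{3/5}(\log n)^{12}\le g=o(n)$. We deduce that the minimum scope per ruler of a difference triangle set with many $k$-mark rulers is $k^2-(\frac{4\sqrt2}3+o(1))k^{3/2}$. The upper bound on $S_g(n)$ is due to Cintioli. Our contribution is the matching construction, which uses the obstruction in O'Bryant's work on Sidon sets as a design.

## 1. Introduction

A set of integers is a *$g$-Golomb ruler* (or *$g$-thin*) if every nonzero difference occurs in it at most $g$ times. The case $g=1$ gives Sidon sets. The Erdős–Turán method shows that $S_g(n)\le\sqrt{gn}+O((gn)^{1/4})$. We ask whether the secondary term is really present and, if so, what its coefficient is.

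### Previous results

Caicedo, Martos and Trujillo [2] proved $S_g(n)\sim\sqrt{gn}$ for fixed $g$. Balogh, Füredi and Roy [1] gave $S_g(n)<\sqrt{gn}+(gn)^{1/4}+\frac12$ and noted that the coefficient $1$ can be lowered for each fixed $g$. Following work on Sidon sets in [1, 13, 7], Carter, O'Bryant and Tao [3] obtained the coefficient $0.94304$ uniformly in $g$. The best bound is due to Cintioli [5, Theorem 1.6]:
$$S_g(n)\le\sqrt{gn}+\tfrac{2\sqrt2}3(gn)^{1/4}+O(1).\tag{1}$$
He also showed that $2\sqrt2/3$ is the limit of the method of [3], but did not construct sets attaining it.

The best known constructions come from cyclic groups [1, 2]. A $g$-thin $k$-subset of $\mathbb Z/n\mathbb Z$ satisfies $k(k-1)\le g(n-1)$, so the cyclic problem has no such secondary term. Gupta and O'Bryant [6] obtained exact results in a range where $n-g=O(n^{2/3})$. To my knowledge, no construction exceeding $\sqrt{gn}$ by a power of $n$ was known for any $g\le(1-\varepsilon)n$.

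A *difference triangle set* is a family of $N$ subsets of $[0,L]$, each of size $k$, whose $N\binom k2$ positive differences are all distinct. Let $L(N,k)$ be the least possible $L$, called the minimum *scope*. Kløve [10] proved
$$L(N,k)/N\ge k^2-2k^{3/2}-O(k),$$
and Shearer [15] gave linear programming bounds for individual parameters. In the other direction, a construction of Chen, Fan and Jin (see [4, Theorem 3]) gives $L(N,k)/N\le k^2-k+1$ when $k-1$ is a prime power and $N\ge k$ is prime. I know of no earlier upper bound that saves a term of order $k^{3/2}$.

### New results

**Theorem 1.** *Let $n\to\infty$, and let $g=g(n)\ge n^{3/5}(\log n)^{12}$ be an integer.*

*(a) If $g=o(n)$, then*
$$S_g(n)=\sqrt{gn}+\Big(\frac{2\sqrt2}{3}+o(1)\Big)(gn)^{1/4}.$$

*(b) If $g\le(1-\varepsilon)n$ for a fixed $\varepsilon>0$, then $S_g(n)-\sqrt{gn}$ is positive and of order $(gn)^{1/4}$.*

**Theorem 2.** *For each $k\ge3$ the limit $\mu_k=\lim_{N\to\infty}L(N,k)/N$ exists. As $k\to\infty$ through all integers,*
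$$\mu_k=k^2-\Big(\frac{4\sqrt2}3+o(1)\Big)k^{3/2}.$$

Ma and Yi [11] study the least proportion of a long interval $[1,U]$ left uncovered by disjoint difference sets of $k$-mark Golomb rulers. They show that it is asymptotically at least $\frac12-k^{-1/2}-O(1/k)$. By Theorem 2 its limit is
$$1-\binom k2\Big/\mu_k=\frac12-\Big(\frac{2\sqrt2}3+o(1)\Big)k^{-1/2}.$$

Theorem 1 does not cover small $g$, and it gives no new bound for Sidon sets. It does show that no argument valid for all $g$ can lower the constant in (1).

### Method

O'Bryant [13], building on [1], turned the Erdős–Turán inequality into an identity with two defect terms: a variance, and a weighted count of missing small differences. Small variance forces clusters at both ends of the set. These clusters use up small differences, which the middle of the set must then avoid.

We build a set that does exactly this. It has clusters at its ends, and its middle is slightly repulsive, leaving room for the differences that the clusters use.

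The main difficulty is random fluctuation. For a set of size $k$, the effect we need changes each difference count by about $g/\sqrt k$. Independent sampling produces errors of size $\sqrt g$, which is larger. We therefore build the set in pieces of geometrically decreasing length, and choose the covariance of each piece to cancel the errors of the preceding one. This is similar in spirit to the Kim–Roche algorithm for the binary perceptron [9].

**Notation.** Intervals consist of integers. For summable $f:\mathbb Z\to\mathbb R$, put
$$r_f(d)=\sum_xf(x)f(x+d),\qquad f(J)=\sum_{x\in J}f(x),$$
and write $r_A=r_{1_A}$. We write $X\ll Y$ for $|X|=O(Y)$, $x_+=\max(x,0)$, and $\lambda=\log n$.

## 2. The end profile and the exact identity

The window and profile in this section are discrete versions of Cintioli's triangular window and renewal measure. Lemma 3(d) is a discrete counterpart of [5, Lemma 5.1].

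For an integer $m\ge1$, let $h_i=\frac{2(m-i)}{m(m+1)}$ for $0\le i<m$, and $h_i=0$ otherwise. Then
$$\sum h_i=1,\qquad\sum ih_i=\frac{m-1}3,\qquad\sum h_i^2\le\frac4{3m}.$$
Let $u_j=0$ for $j<0$, and
$$u_0=\frac{m+1}2,\qquad u_j=\frac1m\sum_{i=1}^mu_{j-i}\quad(j\ge1).$$

**Lemma 3.**

*(a) $h*u=1_{[0,\infty)}$.*

*(b) $|u_j-1|\le2^{-\lceil j/m\rceil}$ for $j\ge1$, and $\frac12\le u_j\le\frac{m+1}2$ for $j\ge0$.*

*(c) $\sum_{j\ge0}(u_j-1)=(m-1)/3$.*

*(d) Put $E(t)=\sum_{j\ge0}(u_ju_{j+t}-1)$ and $R(t)=2E(t)-t$. Then*
$$R(0)=\binom{m+1}2-1,\qquad R(t)\le-1-(t-m)_+\quad(t\ge1).$$

*Proof.* (a) We have $h_0u_0=1$. For $j\ge1$,
$$(h*u)_j-(h*u)_{j-1}=\frac2{m+1}\Big(u_j-\frac1m\sum_{i=1}^mu_{j-i}\Big)=0.$$

(b) For $1\le j\le m$ we have $u_j=\frac12(1+1/m)^j\in[\frac12,\frac32]$. Now let $j$ be a positive multiple of $m$, and let $1\le t\le m$. The recursion expresses $u_{j+t}$ as a convex combination of the $u_{j-i}$ with $0\le i<m$.

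If $t\le m-i$, the weight of $u_{j-i}$ is at least $1/m$. Otherwise the recursion for $u_{j+t}$ involves $u_{j+1},\dots,u_{j+m-i}$, so the weight is at least $(m-i)/m^2$. In both cases it is at least $h_i/2$. Since $\sum_i h_i(u_{j-i}-1)=0$ by (a), we get
$$|u_{j+t}-1|\le\tfrac12\max_{0\le i<m}|u_{j-i}-1|.$$
This proves the first claim. The second follows for $m\ge2$, and for $m=1$ we have $u_j=1$ for all $j\ge0$.

(c) Sum the identity $h*(u-1_{[0,\infty)})=1_{[0,\infty)}-h*1_{[0,\infty)}$ over $\mathbb Z$. The right side sums to $\sum ih_i$.

(d) For $t\ge0$ we have $E(-t)=E(t)-t$, so $R$ is even. The recursion for $u$ gives
$$R(t)=\frac1m\sum_{i=1}^mR(t-i)-\frac{m+1}2\qquad(t\ge1).\tag{2}$$
Hence, for $1\le t<m$,
$$\Delta_t:=R(t+1)-R(t)=\frac{R(t)-R(m-t)}m.$$
Thus $\Delta_{m-t}=-\Delta_t$, and summing gives $R(m+1-t)=R(t)$ for $1\le t\le m$. The last display now reads $\Delta_t=-\Delta_t/m$. Therefore $R(1)=\dots=R(m)$.

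By (a) and (c), $\sum_ih_iE(m-i)=(m-1)/3$. So the common value is
$$\sum_ih_iR(m-i)=\tfrac23(m-1)-m+\tfrac13(m-1)=-1.$$
Taking $t=1$ in (2) gives $R(0)$. For $t>m$, induction gives $R(t-i)\le-1-(t-i-m)$ for $1\le i\le m$. Then (2) gives $R(t)\le-1-(t-m)$. ∎

For completeness we prove (1), in an averaged form that also covers difference triangle sets.

**Proposition 4.** *Let $g>0$ be real. If a random $k$-element set $A\subseteq[0,n)$ satisfies $\mathbb E\,r_A(d)\le g$ for all $d\ge1$, then*
$$gn\ge k^2-\tfrac{4\sqrt2}3k^{3/2}-O(k),$$
*with an absolute implied constant.*

*Proof.* Put $K=r_h$, so that $K\ge0$ and $K(\mathbb Z)=1$. Put $\nu(x)=u_x+u_{n-1-x}-1$ for $x\in\mathbb Z$. By Lemma 3(a), $K*\nu$ equals $1$ on $[0,n)$ and lies in $[0,1]$ elsewhere. By (b) and (c),
$$0<Q:=\langle\nu,K*\nu\rangle\le\nu(\mathbb Z)+2\sum_{j\ge n}|u_j-1|\le n+\tfrac23m+4m2^{-n/m}.$$
Expanding a square gives the analogue of O'Bryant's identity for this window:
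$$\frac{k^2}Q+\Big\|h*\Big(1_A-\frac kQ\nu\Big)\Big\|_2^2+\sum_{d\ne0}K(d)\big(g-r_A(d)\big)=g+(k-g)K(0).\tag{3}$$
Taking expectations, we get $g\ge k^2/Q-4k/(3m)$.

Choose $m=\lceil n\sqrt{2/k}\rceil$. Since $k\le n$, we have $m/n=\sqrt{2/k}+O(1/k)$. Hence $Q/n\le1+\frac23\sqrt{2/k}+O(1/k)$, and the result follows. ∎

Solving for $k$ gives (1). Identity (3) also describes a set that attains the bound. It must follow the profile $\nu$, and it must use its small differences almost exactly $g$ times.

## 3. Sets with prescribed autocorrelation

We need two concentration estimates of a standard kind.

**Lemma 5.** *Let $(z_i)$ be at most $2n$ independent centred random variables with $|z_i|\le1$ and variances $v_i$. For fixed real coefficients, each of the following holds with probability at least $1-n^{-10}$:*
$$\sum_ia_iz_i\ll\lambda\Big[\Big(\sum_ia_i^2v_i\Big)^{1/2}+\max_i|a_i|\Big],\tag{L}$$
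$$\sum_{i\ne j}a_{ij}z_iz_j\ll\lambda^2\Big[\Big(\sum_{i\ne j}a_{ij}^2v_iv_j\Big)^{1/2}+\|(a_{ij})\|_{\rm op}\Big].\tag{Q}$$

*Proof.* We use two published inequalities.

- *Rosenthal's inequality* [14, Theorem 4.1]. For independent centred Hilbert-space-valued $X_i$ with $\|X_i\|\le B$, and for $q\ge2$, the $L^q$ norm of $\|\sum X_i\|$ is $\ll q\big[(\sum\mathbb E\|X_i\|^2)^{1/2}+B\big]$.
- *Decoupling* [16, Theorem 6.1.1]. If $z'$ is an independent copy of $z$, then $\|\sum_{i\ne j}a_{ij}z_iz_j\|_{L^q}\le4\|\sum_{i\ne j}a_{ij}z_iz'_j\|_{L^q}$.

Take $q=10\lambda$. By Markov's inequality it suffices to bound $L^q$ norms, and (L) follows at once.

For (Q), call the two terms in brackets $\Sigma$ and $B$. Every row and column of $(a_{ij})$ has Euclidean norm at most $B$. Put $Z_i=\sum_{j\ne i}a_{ij}z_j'$. Conditioning on $z'$ gives
$$\Big\|\sum z_iZ_i\Big\|_{L^q}\ll q\Big\|\Big(\sum v_iZ_i^2\Big)^{1/2}\Big\|_{L^q}+q\big\|\max_i|Z_i|\big\|_{L^q}.$$
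The first norm on the right is $\ll q(\Sigma+B)$, by Rosenthal's inequality for the vectors $z_j'\,(a_{ij}\sqrt{v_i}\,1_{i\ne j})_i$. The second is at most $(2n)^{1/q}\max_i\|Z_i\|_{L^q}\ll qB$. ∎

**Standing assumptions for Sections 3 and 4.** Fix $\varepsilon>0$ and let $n\to\infty$. Let
$$n^{-1/5}\lambda^6\le\rho\le1-\varepsilon,\qquad\sigma^2=\rho(1-\rho),\qquad W_*=\lceil\rho n\lambda^{-6}\rceil,$$
and let $w\asymp\sqrt{n/\rho}$ be an integer. Implied constants may depend on fixed parameters. We will use
$$\rho^2\sqrt{W_*}\ge\lambda^{12},\qquad\rho^2w\gg n^{1/5},\qquad\sqrt{W_*}\ll\lambda^{-3}\rho w,\qquad w=o(W_*).\tag{4}$$

We regard an even real function $\tau$ supported in $(-n,n)$ as a function on $\mathbb Z/2n\mathbb Z$. Its Fourier transform is $\hat\tau(j)=\sum_d\tau(d)\cos(\pi jd/n)$.

**Lemma 6.** *Fix $\beta\in(0,1)$. Suppose such a function $\tau$ satisfies*
$$-\beta^2\le\hat\tau\le1,\qquad\|\tau\|_\infty+\|\tau\|_2^2\le\rho\lambda^{-3}.\tag{5}$$
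*Let $I\subseteq[0,n)$ be an interval of length $W\ge W_*$. Let $1\le D\le\rho W$ be an integer, and let $\mathcal C$ be a family of at most $n^3$ real functions supported on $I$.*

*For large $n$ there is a set $B\subseteq I$ such that $b=1_B-\rho1_I$ and $e(d)=r_b(d)-\sigma^2(W-d)_+\tau(d)$ satisfy:*

*(i) $e(d)\ll\lambda^2\rho\sqrt W$ for all $d\ge1$;*

*(ii) $\sum_{d=1}^De(d)\cos(\pi jd/n)\ll\lambda^2\sqrt{\rho WD}$ for all integers $j$;*

*(iii) $\langle c,b\rangle\ll\lambda^2(\sqrt\rho\,\|c\|_2+\|c\|_\infty)$ for all $c\in\mathcal C$.*

*The implied constants and the threshold for $n$ depend only on $\beta$ and $\varepsilon$.*

*Proof.* We sample in two rounds. Each round uses Lemma 5 $O(n^3)$ times, so all its estimates hold simultaneously with probability $1-o(1)$. Second-round estimates are conditional on an outcome satisfying all the first-round estimates.

**The filter.** Define a real even function $\gamma$ on $\mathbb Z/2n\mathbb Z$ by $\hat\gamma=\sqrt{\beta^2+\hat\tau}-\beta$. Then $|\hat\gamma|\le|\hat\tau|/\beta$ and $2\beta\gamma+\gamma*\gamma=\tau$. Parseval's identity and the bound $\|\gamma*\gamma\|_\infty\le\|\gamma\|_2^2$ give
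$$\|\gamma\|_2^2+\|\gamma\|_\infty\ll\rho\lambda^{-3}.\tag{6}$$
Let $H$ be convolution with $\psi=\beta1_{\{0\}}+\gamma$. This operator is symmetric, and $\|H\|_{\rm op}\le2$.

**First round.** Let $X(x)$, for $x\in\mathbb Z/2n\mathbb Z$, be independent Bernoulli variables of mean $\rho$. Put $\xi=X-\rho$ and $Y=H\xi$. Since $\psi*\psi=\beta^21_{\{0\}}+\tau$,
$$\mathbb E\,Y(x)Y(x+d)=\sigma^2\tau(d)\qquad(1\le d<n).\tag{7}$$
By (L) and (6), $\|\gamma*\xi\|_\infty\ll\rho\lambda^{-1/2}$. Hence
$$p:=\rho+Y=(1-\beta)\rho+\beta X+\gamma*\xi$$
takes values in $[0,1]$. Moreover $|Y|\le1$, and both $p$ and $|Y|$ are at most $\bar p:=\xi+3\rho$.

Expand $\bar p$ and apply (L) and (Q), using $\rho\sqrt W\ge\lambda^{12}$. For all $d\ge1$ and $c\in\mathcal C$ this gives
$$\bar p(I)\ll\rho W,\qquad\sum_{x,x+d\in I}\bar p(x)\bar p(x+d)\ll\rho^2W,\qquad\sum_xc(x)^2\bar p(x)\ll\lambda\big(\sqrt\rho\|c\|_2+\|c\|_\infty\big)^2.\tag{8}$$

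**Second round.** Put each $x\in I$ into $B$ independently with probability $p(x)$. On $I$ we then have $b=Y+\zeta$. The $\zeta(x)$ are conditionally independent and centred, with variances at most $\bar p(x)$.

**Proof of (iii).** We have $\langle c,b\rangle=\langle Hc,\xi\rangle+\langle c,\zeta\rangle$. Here $\|Hc\|_2\le2\|c\|_2$, and $\|Hc\|_\infty\le\|c\|_\infty+\sqrt\rho\|c\|_2$ by (6). Apply (L) to both terms, using (8) for the second.

**A decomposition.** Let $M_d$ be the matrix with entry $1$ at $(x,x+d)$ when $x,x+d\in I$, and $0$ elsewhere. By (7), the quantities in (i) and (ii) equal $b^TMb-\mathbb E\,Y^TMY$, with $M=M_d$ and $M=\sum_{d=1}^D\cos(\pi jd/n)M_d$ respectively.

Put $\Gamma=HMH$. Since $\xi(y)^2-\sigma^2=(1-2\rho)\xi(y)$, the quantity to be bounded is
$$\sum_{y\ne z}\Gamma_{yz}\xi(y)\xi(z)+(1-2\rho)\sum_y\Gamma_{yy}\xi(y)+\zeta^T(M+M^T)Y+\zeta^TM\zeta.\tag{9}$$
The operator and Hilbert–Schmidt norms of $\Gamma$ are at most four times those of $M$.

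**Proof of (i).** Here $\|M\|_{\rm op}\le1$ and $\|M\|_{\rm HS}^2\le W$. So (Q) bounds the first term of (9) by $O(\lambda^2\rho\sqrt W)$.

For $1\le d<n$, (6) gives
$$\sum_x|\psi(x)\psi(x+d)|\le2\|\gamma\|_\infty+\|\gamma\|_2^2\le\rho.$$
Since $\Gamma_{yy}=\sum_{x,x+d\in I}\psi(x-y)\psi(x+d-y)$, it follows that $|\Gamma_{yy}|\le\rho$ and $\sum_y|\Gamma_{yy}|\le\rho W$. By (L), the second term is $O(\lambda\rho\sqrt W)$.

The last two terms are $O(\lambda^2\rho\sqrt W)$ by (L) and (Q). Here we use $Y^2\le\bar p$ and the middle estimate of (8).

**Proof of (ii).** Now $\|M\|_{\rm op}\le D\le\sqrt{\rho WD}$. Every row and column of $M$ has norm at most $\sqrt D$, and $\|M\|_{\rm HS}^2\le WD$. So the first two terms of (9) are $O(\lambda^2\sqrt{\rho WD})$ by (Q) and (L).

Each coordinate of $(M+M^T)H\xi$ is a linear form in $\xi$ whose coefficient vector has norm at most $4\sqrt D$. By (L) in the first round, all these coordinates are $O(\lambda\sqrt D)$. Since $\bar p(I)\ll\rho W$, (L) bounds the third term by $O(\lambda^2\sqrt{\rho WD})$.

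For the fourth term, the variance sum in (Q) is at most $D\,\bar p(I)\ll\rho WD$. This gives the same bound. ∎

## 4. Rounding a density profile

Put $\Lambda(d)=(1-|d|/w)_+$. The following proposition is the main step. It rounds a density profile to a set while lowering the counts of small differences by a prescribed amount.

**Proposition 7.** *Fix $\theta\in(0,1)$. Let $f=\rho(1_{[0,n)}+\phi)$, where $\phi$ is a linear combination, with bounded coefficients, of indicators of boundedly many subintervals of $[0,n)$. Suppose that $\phi$ vanishes except within distance $O(w)$ of $0$ and $n$, and that $\rho/2\le f\le1-\varepsilon$ on $[0,n)$.*

*Then there is a set $A\subseteq[0,n)$ with $|A|=f(\mathbb Z)+o(\rho w)$ such that, uniformly for $1\le d<n$,*
$$r_A(d)=r_f(d)-\theta\sigma^2\frac nw\Lambda(d)+o\big(\rho^2(w+d)\big).$$

*Proof.* Call a quantity *negligible* if it is $o(\rho^2(w+d))$ uniformly in $d$. By (4), every fixed power of $\lambda$ is negligible, and so is $\lambda^2\rho\sqrt{W_*}$.

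**Step 1: constructing the middle.** Let $I=[W_*,n-W_*)$. For large $n$ we have $f=\rho$ on $I$. Repeatedly cut off the left half (rounded up) of what remains of $I$, until the remainder has length at most $4W_*$. Together with the remainder, this partitions $I$ into consecutive intervals $I_1,\dots,I_s$. Their lengths satisfy
$$W_i/3\le W_{i+1}\le W_i,\qquad W_*\le W_s\le4W_*,\qquad s\ll\lambda.$$
Put $D_i=\lceil\lambda^4\sqrt{W_i}/\rho\rceil$. By (4), $D_i\ll\lambda^{-8}\rho W_i$. In particular $D_i\le\rho W_i$, and $D_i\le W_{i+1}$ for $i<s$.

We apply Lemma 6 to $I_1,\dots,I_s$ in turn, with $\beta^2=(1+\theta)/2$, $D=D_i$ and $\tau=\tau_i$. Call the resulting functions $b_i$ and $e_i$. At stage $i$, the family $\mathcal C$ consists of the indicators of all subintervals of $I_i$, together with the functions
$$c_{i,d}(x)=1_{I_i}(x)\sum_{j<i}b_j(x-d)\qquad(1\le d<n).$$
The prescribed covariances are
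$$\tau_1=-\frac\theta w\Lambda,\qquad\tau_{i+1}=\tau_1-\kappa_i,\qquad\kappa_i(d)=\frac{e_i(|d|)}{\sigma^2W_{i+1}}\,1_{1\le|d|\le D_i}.$$

We must check (5). The function $\hat\Lambda$ is a Fejér kernel, with values in $[0,w]$, so $-\theta\le\hat\tau_1\le0$. Also $\|\tau_1\|_\infty+\|\tau_1\|_2^2\le2/w=o(\rho\lambda^{-3})$. Conclusions (i) and (ii) at stage $i$ give
$$\|\kappa_i\|_\infty\ll\frac{\lambda^2}{\sqrt{W_i}}\le\rho^2\lambda^{-10},\qquad\|\kappa_i\|_2^2\ll\frac{\lambda^4D_i}{W_i}\ll\rho\lambda^{-4},\qquad\|\hat\kappa_i\|_\infty\ll\lambda^2\sqrt{\frac{D_i}{\rho W_i}}\ll\lambda^{-2}.$$
Thus $\tau_{i+1}$ satisfies (5). The constants in Lemma 6 do not depend on $\tau$, so these estimates are uniform in $i$.

Put $b=\sum_ib_i$. By (iii), (4) and the inequality $b^2\le b+2\rho$, every interval $J$ satisfies
$$b(J)\ll\lambda^3\big(\sqrt{\rho|J|}+1\big),\qquad\sum_{x\in J}b(x)^2\ll\rho(|J|+w).\tag{10}$$

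**Step 2: cancellation of errors.** We have
$$r_b(d)=\sum_ir_{b_i}(d)+\sum_i\langle c_{i,d},b_i\rangle.$$
The function $c_{i,d}$ involves only the $d$ values of $b$ immediately to the left of $I_i$. So $\|c_{i,d}\|_\infty\le1$, and $\|c_{i,d}\|_2^2\ll\rho(w+d)$ by (10). By (iii), the second sum is $O\big(\lambda^3(\rho\sqrt{w+d}+1)\big)$, which is negligible.

By the definition of $\tau_{i+1}$,
$$\sum_ir_{b_i}(d)=\sigma^2\tau_1(d)\sum_i(W_i-d)_++e_s(d)+\sum_{i<s}\omega_i(d)e_i(d),$$
where $\omega_i(d)=d/W_{i+1}$ if $d\le D_i$, and $\omega_i(d)=1$ otherwise. In both cases $\omega_i(d)\le d/D_i$, so
$$\omega_i(d)e_i(d)\ll\frac d{D_i}\lambda^2\rho\sqrt{W_i}\le\lambda^{-2}\rho^2d.$$
Since $s\ll\lambda$, the last sum is negligible. So is $e_s(d)\ll\lambda^2\rho\sqrt{W_*}$.

Finally, $\sum_i(W_i-d)_+=(1+o(1))n$ for $d\le w$, and $\sigma^2n/w\ll\rho^2w$. Therefore
$$r_b(d)=-\theta\sigma^2\frac nw\Lambda(d)+o\big(\rho^2(w+d)\big).\tag{11}$$

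**Step 3: the ends.** Let $I_0=[0,n)\setminus I$ and $\delta=-b(\mathbb Z)/(2W_*)$. By (10) and (4),
$$\delta\ll\lambda^6/\sqrt{W_*}=o(\rho).$$
Hence $f+\delta\in[0,1]$ on $I_0$. Select each $x\in I_0$ independently with probability $f(x)+\delta$. Let $A$ consist of the selected points and the sets built in Step 1. Then
$$a:=1_A-f=b+z+\delta1_{I_0},$$
where $z$ is supported on $I_0$ and has independent centred entries of variance $O(\rho)$.

By Lemma 5 and the second bound in (10), there is an outcome such that, for all intervals $J$ and all $d\ge1$,
$$z(J)\ll\lambda\big(\sqrt{\rho|J\cap I_0|}+1\big),\qquad r_z(d)\ll\lambda^2\rho\sqrt{W_*},$$
$$\sum_xz(x)\big(b(x+d)+b(x-d)\big)\ll\lambda\rho\sqrt{W_*}.$$
The last two quantities are negligible. The remaining terms of $r_a(d)-r_b(d)$ are
$$\delta\big[(b+z)(I_0+d)+(b+z)(I_0-d)\big]+\delta^2r_{I_0}(d)\ll|\delta|\lambda^3\sqrt{W_*}+\delta^2W_*\ll\lambda^{12}.$$
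So (11) also holds for $r_a$. The choice of $\delta$, together with (4) and (10), gives
$$a(\mathbb Z)=z(\mathbb Z)=o(\rho w),\qquad a(J)=o\big(\rho(w+|J|)\big)\tag{12}$$
uniformly over intervals $J$. The first estimate is the claim about $|A|$.

**Step 4: the cross term.** We have
$$r_A(d)=r_f(d)+r_a(d)+\sum_xa(x)\big(f(x+d)+f(x-d)\big).$$
On $[0,n)$, the function $f(x+d)+f(x-d)-2\rho$ is a combination of $O(1)$ indicators of intervals of length $O(w+d)$, with coefficients $O(\rho)$. By (12), the last sum is negligible. ∎

## 5. Proof of Theorem 1

**Proposition 8.** *Fix $m\ge1$ and $\varepsilon>0$. Suppose that $g\ge n^{3/5}\lambda^{12}$ and that $\rho_0=\sqrt{g/n}$ satisfies $\frac{m+1}2\rho_0\le1-2\varepsilon$. Then*
$$S_g(n)\ge\sqrt{gn}+\left(\frac{4m-1}6\sqrt{\frac{2(1-\rho_0)}{m(m+1)}}-o(1)\right)(gn)^{1/4}.$$

*Proof.* Fix $\eta\in(0,\frac14)$ and put $\theta=1-\eta$. Define $w$ and $\rho$ by
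$$w=\left\lfloor\sqrt{\frac{2\theta(1-\rho_0)\,n}{m(m+1)\rho_0}}\right\rfloor,\qquad\rho^2\big(n-(1-2\eta)w\big)=g.$$
Then $\rho_0\le\rho=(1+o(1))\rho_0$, so the standing assumptions hold. The choice of $w$ gives
$$\theta\sigma^2\frac nw=(1+o(1))\binom{m+1}2\rho^2w.\tag{13}$$

**The profile.** Let $u'_j=u_j$ for $j<T$ and $u_j'=1$ for $j\ge T$. Define $E'$ from $u'$ in the same way that $E$ was defined from $u$. By Lemma 3(b), we can fix $T=T(m,\eta)$ so that
$$\sup_{t\ge0}|E'(t)-E(t)|\le\eta/2,\qquad\sum_{j\ge T}|u_j-1|\le\eta/2.$$
Put
$$F(x)=u'_{\lfloor x/w\rfloor},\qquad f(x)=\rho F(x)F(n-1-x).$$
For large $n$ we have $4Tw<n$, and $f$ satisfies the hypotheses of Proposition 7. Let $A$ be the set it provides.

**The difference counts.** First let $1\le d\le n/2$. Write $d=(t+\alpha)w$, with $t\ge0$ an integer and $0\le\alpha<1$. Put $P(x)=F(x)F(x+d)$. Then $P(x)=0$ for $x<0$ and $P(x)=1$ for $x\ge Tw$. Also $f(x)f(x+d)=\rho^2P(x)P(n-1-d-x)$. Hence
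$$\begin{aligned}\rho^{-2}r_f(d)&=n-d+2\sum_{x\ge0}(P(x)-1)\\&=n-d+2w\big((1-\alpha)E'(t)+\alpha E'(t+1)\big)\\&\le n+\eta w+w\big((1-\alpha)R(t)+\alpha R(t+1)\big)\\&\le n-(1-\eta)w+\binom{m+1}2w\Lambda(d)-(d-mw)_+,\end{aligned}$$
where the last step is Lemma 3(d).

The term containing $\Lambda$ is the surplus of small differences. By (13), the deficit in Proposition 7 cancels it. Therefore
$$r_A(d)\le g-\rho^2\big(\eta w+(d-mw)_+\big)+o\big(\rho^2(w+d)\big).$$
Since $w+d\le(m+1)w+(d-mw)_+$, this is at most $g$ for large $n$.

For $n/2<d<n$ we have $r_f(d)\le\rho^2(n/2+O(w))$, so $r_A(d)\le(\frac12+o(1))g$. Thus $A$ is a $g$-Golomb ruler.

**The size.** The definition of $\rho$ gives $\rho n\ge\sqrt{gn}+(\frac12-\eta)\rho_0w$. By Lemma 3(c),
$$|A|=\rho n+2\rho w\sum_{0\le j<T}(u_j-1)+o(\rho w)\ge\sqrt{gn}+\Big(\frac12+\frac{2(m-1)}3-2\eta-o(1)\Big)\rho_0w.$$
Finally,
$$\rho_0w=(1+o(1))\sqrt{\frac{2\theta(1-\rho_0)}{m(m+1)}}\,(gn)^{1/4}.$$
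Since $\eta$ is arbitrarily small, the proposition follows. ∎

The upper bounds in Theorem 1 follow from (1). If $g=o(n)$, then $\rho_0\to0$, so Proposition 8 applies for every fixed $m$. As $m\to\infty$,
$$\frac{4m-1}6\sqrt{\frac2{m(m+1)}}\longrightarrow\frac{2\sqrt2}3,$$
which proves (a). For (b), take $m=1$, which gives the coefficient $\frac12\sqrt{1-\rho_0}$. ∎

## 6. Proof of Theorem 2

We use Kahn's fractional form of the Frankl–Rödl–Pippenger theorem [8]. A *fractional matching* of a hypergraph assigns nonnegative weights to the edges, with total weight at most $1$ at each vertex.

> For every $r$ and $\eta>0$ there is $\delta>0$ with the following property. Suppose an $r$-uniform hypergraph has a fractional matching of total weight $t$, in which the edges containing any two given distinct vertices have total weight at most $\delta$. Then the hypergraph has a matching with at least $(1-\eta)t$ edges.

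**Lemma 9.** *Fix $k\ge3$, $n$, and a real $g>0$. If a random $k$-element set $A\subseteq[0,n)$ satisfies $\mathbb E\,r_A(d)\le g$ for all $d\ge1$, then $\limsup_{N\to\infty}L(N,k)/N\le gn$.*

*Proof.* Let $\ell$ be a large integer. Let $U_0,\dots,U_{n-1}$ be uniform on $[0,\ell)$, independent of each other and of $A$. Put
$$X=\{\ell a+U_a:a\in A\}\subseteq[0,\ell n).$$
For every $d\ge1$,
$$\mathbb E\,r_X(d)=\frac1\ell\sum_{t\ge1}\mathbb E\,r_A(t)\,\big(1-|d/\ell-t|\big)_+\le\frac g\ell.$$

Condition on $A$ and consider two distinct pairs of its elements. One pair contains an element that is not in the other. So the two corresponding differences of $X$ coincide with probability at most $1/\ell$, and they take two prescribed values with probability at most $1/\ell^2$. It follows that $X$ is a Sidon set with probability $1-O_k(1/\ell)$. Also, two given distinct positive integers are both differences of $X$ with probability $O_k(1/\ell^2)$.

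Give each $\binom k2$-subset $e$ of $[1,\ell n)$ the weight
$$\frac\ell g\,\Pr\big(X\text{ is a Sidon set whose set of positive differences is }e\big).$$
This is a fractional matching of total weight $(1-o(1))\ell/g$ as $\ell\to\infty$. Its pair weights are $O_{k,g}(1/\ell)$. Kahn's theorem gives $(1-o(1))\ell/g$ Sidon subsets of $[0,\ell n)$, each of size $k$, with pairwise disjoint sets of positive differences.

For any $\eta>0$, take $\ell=\lceil(1+\eta)gN\rceil$. Then $L(N,k)\le\ell n$ for all large $N$. ∎

Choose $A$ uniformly from an optimal difference triangle set with $N_0$ rulers. Then Lemma 9 and Proposition 4 apply with $g=1/N_0$ and $n=L(N_0,k)+1$. Lemma 9 gives
$$\limsup_{N\to\infty}\frac{L(N,k)}N\le\frac{L(N_0,k)+1}{N_0}$$
for every $N_0$, so $\mu_k$ exists. Proposition 4 gives $\mu_k\ge k^2-\frac{4\sqrt2}3k^{3/2}-O(k)$.

For the upper bound, fix $0<c<4\sqrt2/3$ and put
$$g=\lfloor k^{4/5}\rfloor,\qquad n=\lfloor(k^2-ck^{3/2})/g\rfloor.$$
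Then $g\sim n^{2/3}$ and $\sqrt{gn}=k-\frac c2\sqrt k+O(1)$. Theorem 1(a) gives $S_g(n)\ge k$ for all large $k$. Applying Lemma 9 to a fixed $g$-Golomb ruler of size $k$ in $[0,n)$, we obtain
$$\mu_k\le gn\le k^2-ck^{3/2}.$$
Since $c$ can be arbitrarily close to $4\sqrt2/3$, Theorem 2 follows. ∎

The proof of Theorem 1 uses its lower bound on $g$ most strongly in the first inequality of (4), which lets the shortest pieces still cancel their predecessors' errors. The secondary term for smaller $g$, including the classical case $g=1$ (see [12]), remains open.
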